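\documentclass[11pt]{article}
\usepackage{amsthm, amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\Bm}{\mathbb{B}}
\newcommand{\Dm}{\mathbb{D}}
\newcommand{\DD}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\adj}{I_0^\sharp}
\newcommand{\bg}{{\bar g}}
\newcommand{\Mi}{M^{int}}
\newcommand{\two}{\mathrm{II}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Sch}{\mathsf{P}}
\newcommand{\id}{\mathrm{id}}

\title{Rigidity of functional relations for the geodesic X-ray transform on simple manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

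\begin{document}
\maketitle

\begin{abstract}
We determine the simple manifolds, in every dimension, on which the normal operator of the X-ray transform, with the standard boundary weights, is the inverse square root of a differential operator. They are exactly the geodesic balls of constant curvature. In dimension two this solves a problem of Monard. In dimensions two and three we also allow general smooth weights, and the answer becomes the ellipsoids of constant curvature. Finally, we construct simple disks of variable curvature on which the X-ray transform still intertwines two second-order differential operators, and has Slepian's prolate functions as singular functions.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a simple Riemannian manifold of dimension $n\ge 2$: it is compact, connected and non-trapping, with strictly convex boundary and no conjugate points. Let $\nu$ be the inward unit normal, $\mu(x,v) := g(v,\nu_x)$, and $\partial_+SM := \{(x,v)\in \partial SM:\ \mu\ge 0\}$. The geodesic X-ray transform and the backprojection are
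\begin{align*}
I_0 f(x,v) := \int_0^{\tau(x,v)} f(\exp_x tv)\,dt, \qquad \adj\psi(x) := \int_{S_xM}\psi(x,v)\,dS(v).
\end{align*}
Here $\tau$ is the exit time, and functions on $\partial_+SM$ are extended to $SM$ as constants along geodesics.

In the Euclidean plane, $\adj I_0 = 4\pi(-\Delta)^{-1/2}$. Monard \cite{M} showed that an exact identity of this kind can hold on a bounded domain. Suppose that $M$ is a geodesic disk of constant curvature, and set $I_0^* := \adj\mu^{-1}$. Then there are a positive smooth function $w$, a degenerate elliptic operator $\DD$ on $M$ and a first-order operator $T$ on $\partial_+SM$ such that
\begin{align}
\DD\,(I_0^*I_0w)^2 &= \mathrm{const}\cdot\id, \label{eq:M1}\\
I_0w\circ\DD &= (-T^2)\circ I_0w. \label{eq:M2}
\end{align}
These relations underlie the isometric Sobolev estimates and the exact inversion and regularization formulas of \cite{M}. Problem 2.1 of that paper asks for all simple surfaces on which this theory is valid.

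\paragraph{Functional relations.} We solve this problem, and its analogue in every dimension. We first show that \eqref{eq:M1} extends to geodesic balls of constant curvature in dimension $n$, with $\mu^{1-n}$ in place of $\mu^{-1}$. Our main result is the converse: no other simple manifold admits such a relation, whatever the differential operator $\DD$. We assume no symmetry, no analyticity and no closeness to a model, and nothing about $\DD$ at the boundary.

The proof shows that a functional relation forces a hidden geometry on $M$. The weight on $\partial_+SM$ must be a power of a quadratic first integral of the geodesic flow. This integral defines a complete metric $\bg$ on $\Mi$ with the same geodesics as $g$, and we prove that $\bg$ is hyperbolic.

\paragraph{Intertwining relations.} On surfaces, \eqref{eq:M2} alone also forces constant curvature. This rigidity is lost once $-T^2$ is replaced by a general second-order operator. We exhibit simple disks of variable curvature on which $I_0w$ intertwines two explicit second-order operators, and we identify their singular functions. To our knowledge, these are the first such examples among simple surfaces.

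\paragraph{Earlier work.} On constant curvature disks, singular value decompositions and weighted versions of \eqref{eq:M1}--\eqref{eq:M2} appear in \cite{MiMo,MMZ}. See \cite{EMZ} for the hyperbolic plane, \cite{Zou} for Gaussian weights on $\Rm^n$, and \cite{Survey} for a survey. These works establish relations in symmetric models, and do not address the converse. Our class of weights is modeled on that of Mazzeo and Monard \cite{MM}. The singular value decomposition on Euclidean balls is due to Maass \cite{Maass}, and the transfer of such results by projective equivalence is used in \cite{MMZ,EMZ}.

Two known results in the converse direction concern other identities. Gel'fand, Gindikin and Shapiro \cite{GGS} studied the families of curves that admit an inversion formula of Radon type. The error operator in the Pestov--Uhlmann formula vanishes exactly in constant curvature \cite{PU,PSU}.

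Comparing singular kernels along complex light cones is an idea that goes back to Hadamard \cite{Had}. Proposition \ref{prop:proj} below is a variant of the light cone compatibility theorem of Matveev and Scholz \cite{MS}.

\section{Main results}

\subsection{Functional relations}

Fix a boundary defining function $d_M$. We call $(w,m)$ an {\em admissible pair} of exponent $\gamma>-1$ if
\begin{align*}
w = d_M^\gamma w_0, \qquad m = \mu^{-2\gamma-1}m_0,
\end{align*}
with $w_0\in C^\infty(M)$ and $m_0\in C^\infty(\partial_+SM)$ positive. The pair is {\em normalized} if $m_0$ is constant on the glancing set $\{\mu=0\}$. This includes the standard case $m=\mu^{-2\gamma-1}$, with $w_0$ arbitrary. Set
\begin{align*}
N := \adj\, m\, I_0\, w, \qquad c_n := 2\pi|\Sm^{n-2}|.
\end{align*}
Since $I_0w\le C\mu^{2\gamma+1}$, the operator $N$ is bounded on $L^\infty(M)$. By Santal\'o's formula, it is also bounded, self-adjoint and non-negative on $L^2(M,w\,dV_g)$. By a {\em functional relation} we mean an identity
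\begin{align}
\DD N^2 f = c_n^2 f, \qquad f\in C_c^\infty(\Mi), \label{eq:FR}
\end{align}
where $\DD$ is a differential operator of any order, with coefficients smooth in $\Mi$.

The metric
\begin{align*}
g_\kappa = \frac{(1+\kappa|x|^2)|dx|^2-\kappa(x\cdot dx)^2}{(1+\kappa|x|^2)^2} \qquad\text{on } \{x\in\Rm^n:\ 1+\kappa|x|^2>0\}
\end{align*}
has constant curvature $\kappa$, and its geodesics are straight lines. An {\em ellipsoid of constant curvature} is a manifold isometric to a closed Euclidean ellipsoid in this set, equipped with $g_\kappa$. The balls centered at $0$ give all simple geodesic balls of constant curvature.

\begin{theorem}\label{thm:exist}
On the Euclidean unit ball $\Bm^n$, take $w=(1-|x|^2)^{(n-2)/2}$ and $m=\mu^{1-n}$. Then
\begin{align*}
\DD N^2 = c_n^2\,\id \quad\text{on } C^\infty(\Bm^n), \qquad \DD := -\Delta+(x\cdot\partial_x+n-1)^2.
\end{align*}
Every ellipsoid of constant curvature carries an admissible pair of exponent $\frac{n-2}{2}$ with a functional relation valid on $C^\infty(M)$. On a geodesic ball one can take $m=\mu^{1-n}$.
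\end{theorem}

Our main result is the converse.

\begin{theorem}\label{thm:rigid}
Let $(M,g)$ be a simple manifold of dimension $n\ge2$, and let $(w,m)$ be an admissible pair that satisfies a functional relation. Then $\gamma=\frac{n-2}{2}$, and:

(i) if the pair is normalized, $(M,g)$ is a geodesic ball of constant curvature;

(ii) if $n=2$ or $n=3$, $(M,g)$ is an ellipsoid of constant curvature.
\end{theorem}

The case $n=2$, $m=\mu^{-1}$ answers \cite[Problem 2.1]{M}.

\begin{corollary}
Relation \eqref{eq:M1} holds on a simple surface, for some positive $w\in C^\infty(M)$, some differential operator $\DD$ and a non-zero constant, if and only if the surface is a geodesic disk of constant curvature. These disks are therefore the only simple surfaces on which the main theorems of \cite{M} hold.
\end{corollary}

Our proof does not cover non-normalized pairs when $n\ge4$.

\begin{problem}
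Does Theorem \ref{thm:rigid}(ii) hold for $n\ge4$?
\end{problem}

\subsection{Intertwining relations}

Let $(r,y)$ be boundary normal coordinates on a surface. We call an operator of {\em Kimura type} if it is elliptic in $\Mi$ and its principal part near $\partial M$ is $-(a_1r\partial_r^2+a_2r\partial_r\partial_y+a_3\partial_y^2)$, with $a_j$ smooth up to the boundary and $a_1,a_3>0$. The next result applies to \eqref{eq:M2} with $P=w\DD w^{-1}$.

\begin{theorem}\label{thm:inter}
Let $(M,g)$ be a simple surface. Let $P$ be a real second-order elliptic operator on $\Mi$, and let $T$ be a real first-order differential operator on the interior of $\partial_+SM$. If $I_0P=-T^2I_0$ on $C_c^\infty(\Mi)$, then $g$ has constant curvature. If moreover $P$ is of Kimura type, then $(M,g)$ is an ellipse of constant curvature.
\end{theorem}

Now let $0<|c|<1$, and equip the unit disk $\Dm$, in polar coordinates $(\rho,\omega)$, with
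\begin{align*}
g^c := (1+c\rho^2)^2d\rho^2+\rho^2d\omega^2, \qquad w:=(1+c\rho^2)^{-1}.
\end{align*}
This metric is a planar relative of Tannery's surfaces \cite[Ch.~4]{Besse}. Its curvature $2c(1+c\rho^2)^{-3}$ is not constant. Its geodesics are the curves
\begin{align}
z(t) = e^{i(\phi+cst)}(s+it), \qquad |t|\le\mu=\sqrt{1-s^2}, \label{eq:geod}
\end{align}
and we use $(s,\phi)\in(-1,1)\times\Sm^1$ as coordinates on $\partial_+S\Dm$. Define
\begin{align*}
\DD_c &:= -\Big((1-\rho^2)\partial_\rho^2+\Big(\frac1\rho-3\rho\Big)\partial_\rho+\frac{(1+c\rho^2)^2}{\rho^2}\partial_\omega^2\Big)+1,\\
Q_c &:= -(\mu\partial_s)^2-4c\mu^2(1+cs^2)\partial_\phi^2.
\end{align*}

\begin{theorem}\label{thm:var}
The surface $(\Dm,g^c)$ is simple, $\DD_c$ is of Kimura type, and
\begin{align*}
I_0w\circ\DD_c = Q_c\circ I_0w \quad\text{on } C^\infty(\Dm), \qquad \DD_c\circ I_0^* = I_0^*\circ Q_c \quad\text{in } \Dm^{int}.
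\end{align*}
The operator $I_0^*I_0w$ is diagonal in the orthogonal basis $\{R_{\ell,j}(\rho)e^{i\ell\omega}\}_{\ell\in\mathbb Z,\,j\ge0}$ of $L^2(\Dm,w\,dV_{g^c})$. Here $R_{\ell,j}$ is the $j$-th radial generalized prolate spheroidal function \cite{Slepian} of angular order $|\ell|$ and bandwidth $|c\ell|$.
\end{theorem}

Thus Theorem \ref{thm:rigid} becomes false if \eqref{eq:FR} is weakened to the commutation of $N$ with an operator of Kimura type.

\medskip
{\bf Outline.} Theorem \ref{thm:exist} is proved in Section \ref{sec:ball}. Section \ref{sec:geometry} constructs the metric $\bg$ from a functional relation, and Section \ref{sec:hyp} completes the proof of Theorem \ref{thm:rigid}. Theorems \ref{thm:inter} and \ref{thm:var} are proved in Section \ref{sec:inter}. Two auxiliary expansions are given in Appendix \ref{sec:app}.

\section{The Euclidean ball and its projective images}\label{sec:ball}

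For a metric $g$, let $d_g$ be the distance, and let $D_g(x,y)$ be the reciprocal of the Jacobian of $\exp_x$ at $v=\exp_x^{-1}y$. Thus $D_g=1+\frac16\Ric_g(v,v)+O(|v|^3)$. Let $m_e(x,v):=\frac12(m(x,v)+m(x,-v))$ on $SM$. Replacing $m$ by $m_e$ does not change $N$, and polar coordinates give
\begin{align}
Nf(x) = 2\int_M m_e\big(x,v/|v|\big)\,\frac{D_g(x,y)}{|v|^{n-1}}\,w(y)f(y)\,dV_g(y). \label{eq:kernel}
\end{align}

A {\em Killing tensor} is a symmetric $2$-tensor $K$ such that $K(v,v)$ is constant along geodesics. We also regard it as a function on $SM$. Suppose that $g$ and $\bg$ are projectively equivalent, that is, they have the same unparameterized geodesics. It is classical (see \cite{MT}) that $K=(\det g/\det\bg)^{2/(n+1)}\bg$ is then a Killing tensor for $g$. In terms of $K$,
\begin{align}
\bg = \delta^{-2}K, \qquad \delta := \det(g^{-1}K)^{1/(n-1)}. \label{eq:delta}
\end{align}

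\begin{lemma}\label{lem:transfer}
In this situation, with bars denoting the objects attached to $\bg$,
\begin{align*}
\bar I_0^\sharp\,\bar m\,\bar I_0\,\bar w = \delta^{\frac{n-1}{2}}\big(\adj\,m\,I_0\,w\big)\delta^{-\frac{n-1}{2}}, \qquad m=K^{\frac{1-n}{2}}\bar m, \quad w=\delta^{\frac{n-3}{2}}\bar w.
\end{align*}
\end{lemma}

\begin{proof}
Along a geodesic, the two arclength elements have ratio $K^{1/2}/\delta$, so $\bar I_0=K^{1/2}I_0\delta^{-1}$. Radial projection between the two unit spheres of $T_xM$ has Jacobian $\delta^{(n-1)/2}K^{-n/2}$, so $\bar I_0^\sharp=\delta^{(n-1)/2}\adj K^{-n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
On $\Bm^n$ we have $\mu^2=K$, where $K=(1-|x|^2)|dx|^2+(x\cdot dx)^2$. Moreover
\begin{align*}
K_x(y-x,y-x) = a^2-b^2, \qquad a:=1-x\cdot y, \quad b:=\sqrt{(1-|x|^2)(1-|y|^2)}.
\end{align*}
Identify functions on $\Bm^n$ with the functions on $\Sm^{2n-1}\subset\Rm^n\times\Rm^n$ that depend only on the first factor. This identification preserves smoothness in both directions. In the coordinates $Y=(y,\sqrt{1-|y|^2}\,\theta)$, the measure of the sphere is $w(y)\,dy\,d\theta$. By the formula for the Jacobian of a M\"obius transformation of $\Sm^{n-1}$,
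\begin{align*}
\int_{\Sm^{n-1}}(a-b\theta_1)^{1-n}d\theta=|\Sm^{n-1}|\,(a^2-b^2)^{(1-n)/2}.
\end{align*}
Hence, if $X\in\Sm^{2n-1}$ lies over $x$, \eqref{eq:kernel} becomes
\begin{align*}
Nf(x) = \frac{2}{|\Sm^{n-1}|}\int_{\Sm^{2n-1}}(1-X\cdot Y)^{1-n}f(Y)\,dY.
\end{align*}
This is a multiple of the Newtonian single layer potential of the sphere in $\Rm^{2n}$. It therefore acts on spherical harmonics of degree $k$ by $C/(k+n-1)$. Since $N1=|\Sm^n|=c_n/(n-1)$, we get $C=c_n$. The operator $-\Delta_{\Sm^{2n-1}}+(n-1)^2$ has eigenvalues $(k+n-1)^2$, and it acts on functions of $x$ as $\DD$. This proves the first claim.

An affine map identifies any ellipsoid of constant curvature with $(\Bm^n,g)$, where $g$ is projectively equivalent to the Euclidean metric. Apply Lemma \ref{lem:transfer} with $\bg$ Euclidean. On $\partial_+SM$, the quotient $K^{1/2}\bar\mu/\mu$ is a smooth positive function of the base point, so the resulting pair is admissible. For a geodesic ball this quotient is constant by symmetry.
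\end{proof}

\section{The geometry behind a functional relation}\label{sec:geometry}

In this section and the next, we assume \eqref{eq:FR}. Congruences refer to the ring of formal power series in local coordinates of $y$, centered at a fixed interior point $x$.

\subsection{A Killing tensor}

By \eqref{eq:kernel}, $N$ is a classical pseudodifferential operator of order $-1$ in $\Mi$, with positive principal symbol. In the composition $N^2$, a neighborhood of $\partial M$ contributes a kernel that is smooth away from that neighborhood. So \eqref{eq:FR} says that $c_n^{-2}\DD$ is a parametrix of $N^2$.

A smoothing differential operator is zero. Consequently $\DD$ is real, elliptic of order two, and formally self-adjoint on $L^2(M,w\,dV_g)$. Its principal symbol is $|\xi|_h^2$ for a Riemannian metric $h$ on $\Mi$, and
\begin{align*}
a\DD a^{-1} = -\Delta_h+V, \qquad a:=(w\,dV_g/dV_h)^{1/2},
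\end{align*}
for some smooth function $V$. The kernel of $\NN:=aNa^{-1}$ with respect to $dV_h$ is $2\KK$, where
\begin{align*}
\KK(x,y) = a(x)a(y)\,m_e(x,v/|v|)\,D_g(x,y)\,|v|^{1-n}, \qquad y=\exp_xv.
\end{align*}

Lemma \ref{lem:sqrt} gives a second expansion of this kernel. The leading terms agree if and only if $m_e=K^{(1-n)/2}$, with $K:=a^{4/(n-1)}h$. Since $m_e$ is constant along geodesics, $K$ is a positive definite Killing tensor on $\Mi$. Define $\delta$ and $\bg$ by \eqref{eq:delta}. Solving for $h$ and $a$, we find
\begin{align}
h = w^2\delta^{1-n}K = u^{-2}\bg, \qquad u:=\delta^{\frac{n-3}{2}}w^{-1}, \qquad a=(u\delta)^{\frac{n-1}{2}}. \label{eq:h}
\end{align}

Now compare the full expansions in homogeneous functions of $v$. The expansion of
\begin{align*}
d_h^{n-1}\KK = a(x)a(y)D_g\,\big(d_h^2/K_x(v,v)\big)^{(n-1)/2}
\end{align*}
contains no logarithm, and its term of degree $j$ has parity $(-1)^j$. So the logarithmic coefficient in Lemma \ref{lem:sqrt} vanishes to infinite order. If $n$ is even, the smooth remainder in that lemma contributes terms of the wrong parity, and it too vanishes to infinite order. If $n$ is odd, it contributes a smooth multiple of $d_h^2$. In all cases, the expansion of $d_h^{n-1}\KK$ is a formal power series, and
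\begin{align}
d_h^{n-1}\KK \equiv D_h^{1/2} \pmod{d_h^2}, \qquad\qquad V=\tfrac16\Sc_h \quad\text{if } n=3. \label{eq:main}
\end{align}
Here $\Sc$ denotes scalar curvature.

For $v\in T_xM\otimes\mathbb C$, define the covector $\Theta(v):=(\nabla_{\cdot}K)(v,v)$, where $\nabla$ is the connection of $g$. The Killing equation gives $\Theta(v)(v)=0$ and $(\nabla_vK)v=-\frac12\Theta(v)$. Call $v$ {\em null} if $K(v,v)=0$.

\begin{lemma}\label{lem:null}
If $v$ is null, then $K^{-1}(\Theta(v),\Theta(v))=0$.
\end{lemma}

\begin{proof}
By the above, $d_h^2/K_x(v,v)$ is an invertible formal power series. Since $h$ is conformal to $K$, the eikonal equation $|\nabla d_h^2|_h^2=4d_h^2$ then gives
\begin{align*}
K_{\exp_xv}^{-1}(K_xv,K_xv)\equiv0 \pmod{K_x(v,v)}
\end{align*}
in $g$-normal coordinates. In these coordinates, expand $K_{\exp_xv}=K_x+K_1+K_2+\dots$ into homogeneous terms in $v$, so that $K_1=\nabla_vK$. The Killing property gives $K_j(v,v)=0$ for $j\ge1$. Hence the term of degree four in the last display is $K_x^{-1}(K_1v,K_1v)$, and it vanishes on null vectors.
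\end{proof}

\subsection{Behavior at the boundary}

Let $(r,y)$ be boundary normal coordinates, and let $\two>0$ be the second fundamental form. Let $\widehat M$ be the double of $M$, with smooth collar coordinate $t=\pm\sqrt r$. It is homeomorphic to a sphere.

\begin{proposition}\label{prop:bdry}
We have $\gamma=\frac{n-2}{2}$. The tensor $K$ is smooth up to $\partial M$, and there it equals $b\,dr^2$ for a positive function $b$. If the pair is normalized, $b$ is constant. The metric $h$ extends to a smooth reflection-invariant metric on $\widehat M$. Near $\partial M$, the functions $|t|u$ and $\delta/t^2$ are smooth, even in $t$ and positive. In particular, $\bg$ is complete.
\end{proposition}

\begin{proof}
Near a boundary point, $K$ is determined by its values on finitely many unit vector fields transversal to $\partial M$. The corresponding geodesics are transversal at both ends. So these values of $m_e$, and hence $K$, are smooth up to $\partial M$.

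The values of $\mu$ at the two ends of a geodesic have ratio tending to $1$ as $\mu\to0$. Therefore $K\asymp\mu^{(4\gamma+2)/(n-1)}$ on the inward unit vectors at each boundary point. Since $K$ is a non-negative quadratic form, only two cases are possible:
\begin{itemize}
\item $\gamma=-\frac12$, and $K$ is positive definite on $M$;
\item $\gamma=\frac{n-2}{2}$, and $K=b\,dr^2$ on $\partial M$ with $b>0$.
\end{itemize}
In the second case, $b^{(1-n)/2}$ is the even part of $m_0$ on the glancing set.

We exclude the first case. There, \eqref{eq:kernel} shows that each homogeneous term of the symbol of $\adj mI_0$ is smooth up to $\partial M$. The same holds for its parametrix $\Lambda$, whose principal symbol $\lambda$ is a Euclidean norm in $\xi$. Modulo smoothing operators, $\Lambda w^{-1}\Lambda=c_n^{-2}w\DD$ is differential. The term of degree zero in its symbol is thus independent of $\xi$. By the composition formula, this term is
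\begin{align*}
-\tfrac12\lambda\sum_{i,j}\partial_{\xi_i}\partial_{\xi_j}\lambda\ \partial_i\partial_j(w^{-1})+O\big(w^{-1}+|d(w^{-1})|\big).
\end{align*}
Here $w^{-1}$ is $r^{1/2}$ times a smooth positive function. Multiplying by $r^{3/2}$ and letting $r\to0$, we find that $\lambda\,\partial_\xi^2\lambda(dr,dr)$ is independent of $\xi$. But it vanishes at $\xi=dr$, and is positive when $\xi$ is not parallel to $dr$. This is a contradiction.

For $z$ tangent to $\partial M$, the Killing equation gives
\begin{align*}
(\nabla_\nu K)(z,z)=-2(\nabla_zK)(z,\nu)=2b\,\two(z,z).
\end{align*}
Thus $K_{rr}=b+O(r)$, $K_{ri}=O(r)$ and $K_{ij}=2br\,\two_{ij}+O(r^2)$. It follows that $\delta/r$ is smooth and positive. By \eqref{eq:h}, so is $r^{1/2}u$, and $h$ is a smooth positive multiple of $K/r$. Substituting $r=t^2$ proves the remaining claims.
\end{proof}

\subsection{Rotational symmetry}

\begin{proposition}\label{prop:rot}
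If the pair is normalized, then $(M,g)$ is a rotationally symmetric geodesic ball, and $K$ is rotationally symmetric. Moreover, $\Theta(v)$ is a multiple of $Kv$ for every null $v$.
\end{proposition}

\begin{proof}
After rescaling $m$ and $\DD$, we may assume $b=1$.

{\bf Step 1: normal form.} The Killing tensor $G:=g-K$ equals $1-\mu^2$ on $\partial_+SM$. So $G\ge0$, and the velocity of any geodesic normal to $\partial M$ lies in its kernel.

Let $E(r,y):=\exp_y(r\nu)$. Let $r_*$ be the supremum of those $R$ such that $E$ is a local diffeomorphism on $[0,R)\times\partial M$ and maps $(0,R)\times\partial M$ into $\Mi$. Pulling back by $E$, we have $g=dr^2+g_r$ and $G(\partial_r,\cdot)=0$.

View $g$ and $G$ as functions $p^2+g_r^{-1}(\eta)$ and $G_r^\sharp(\eta)$ on the cotangent bundle, with $p$ dual to $r$. Their Poisson bracket vanishes. Its coefficient of $p$ gives $\partial_rG_r^\sharp=0$, so $G_r^\sharp=g_0^{-1}$. The remaining term then says that $g_r^{-1}$ and $g_0^{-1}$ Poisson commute on $T^*\partial M$.

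Identify symmetric tensors on $\partial M$ with endomorphisms by means of $g_0=\langle\cdot,\cdot\rangle$, and let $A=A(r)$ represent $g_r$. We have shown that
\begin{align*}
B:=A^{-1}\ \text{ is a Killing tensor of } g_0, \qquad G=A^2, \qquad K=dr^2+k, \quad k:=A-A^2.
\end{align*}
Also $A=1-2r\two+O(r^2)$. Put $Z:=k^{-1}A'A$, where $A'=\partial_rA$. Then
\begin{align}
k=2r\two+O(r^2), \qquad Z=-r^{-1}+O(1). \label{eq:kZ}
\end{align}
The shape operator of the level sets of $r$ is $\frac12A^{-1}A'$. Using this to compute $\nabla K=-\nabla G$, we obtain for $v=v^r\partial_r+z$
\begin{align}
\Theta(v) = -\langle kZz,z\rangle\,dr+\Theta_0(z)+v^r\,kZz, \qquad \Theta_0(z):=(\nabla^{g_r}_\cdot k)(z,z). \label{eq:Theta}
\end{align}

{\bf Step 2: $B$ is a constant multiple of the identity for each $r$.} If $n=2$, this holds for every Killing tensor on a circle. Let $n\ge3$. Apply Lemma \ref{lem:null} to $v=i\partial_r+z$, with $z$ real and $|z|_k=1$, and take real parts. This gives
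\begin{align}
\big|Zz-\langle Zz,z\rangle_k\,z\big|_k = |\Theta_0(z)|_{k^{-1}}. \label{eq:key}
\end{align}
By \eqref{eq:kZ}, the left side is bounded as $r\to0$. On the right side, $|z|\asymp r^{-1/2}$ and $\nabla^{g_r}k=2r\nabla^{g_0}\two+O(r^2)$. So the right side blows up like $r^{-1/2}$ in some direction, unless $\nabla^{g_0}\two=0$. Thus $\two$ is parallel.

The boundary is a simply connected sphere, and is not a product. By de Rham's theorem, every parallel symmetric tensor on it is a constant multiple of $g_0$. Let $\mathring B$ be the trace-free part of $B$, and set $\varphi(r):=\sup_{\partial M}|\mathring B(r)|$. Applying this to $\two$ gives $\varphi(r)=O(r^2)$.

The Killing $2$-tensors of $g_0$ form a finite-dimensional space \cite{Thompson}. On this space, the seminorms $\sup|\nabla^{g_0}B|$ and $\sup|\mathring B|$ both have kernel $\Rm g_0$, so they are equivalent.

Fix $R<r_*$. On $(0,R]$ we have $k\asymp r$, so the right side of \eqref{eq:key} is $O(r^{-3/2}\varphi)$. The supremum over $z$ of the left side is a seminorm in $Z$ whose kernel consists of the scalars. Hence
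\begin{align*}
Z=\theta+O(r^{-3/2}\varphi), \qquad \theta:=\frac{\operatorname{tr}Z}{n-1}=-r^{-1}+O(1).
\end{align*}
It follows that
\begin{align*}
B'=-A^{-1}kZA^{-2}=-\theta(B^2-B)+O(r^{-1/2}\varphi).
\end{align*}
Since $B=1+O(r)$, the trace-free part of $B^2-B$ is $\mathring B+O(r\varphi)$. Therefore
\begin{align*}
\varphi(r)\le\Psi(r):=\int_0^r\big(s^{-1}+Cs^{-1/2}\big)\varphi(s)\,ds.
\end{align*}
The function $r^{-1}e^{-2C\sqrt r}\,\Psi(r)$ is non-increasing, and it tends to $0$ as $r\to0$. So $\varphi=0$. A Killing tensor with zero trace-free part is a constant multiple of $g_0$, which completes this step.

{\bf Step 3: conclusion.} We now have $g=dr^2+f(r)^2g_0$, with $f'(0)<0$. A zero of $f'$ in $(0,r_*)$ would give a closed totally geodesic hypersurface, and hence a trapped geodesic. So $f$ decreases, and $\delta\circ E=1-f^2$ increases. Since $\delta=0$ on $\partial M$, the map $E$ stays away from $\partial M$ as $r\to r_*$. Also $r_*<\infty$, because $M$ is non-trapping.

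By maximality, $f(r_*)=0$. So all normal geodesics pass through one point $o$ at time $r_*$. Their velocities there define a homothetic immersion $\partial M\to S_oM$, which is onto by compactness. It is injective, because a direction at $o$ determines its exit point. Since $\exp_o$ is a diffeomorphism from its domain onto $M$, the manifold is a rotationally symmetric ball about $o$. The tensor $K=dr^2+(f^2-f^4)g_0$ is symmetric too.

Finally, $\Theta_0=0$ and $Z=\theta$. For null $v$, \eqref{eq:Theta} thus gives $\Theta(v)=\theta v^rKv$. The last claim extends to $o$ by continuity.
\end{proof}

\subsection{Projective equivalence}

\begin{proposition}\label{prop:proj}
If the pair is normalized, or if $n\le3$, then $\bg$ is projectively equivalent to $g$ on $\Mi$.
\end{proposition}

\begin{proof}
We first claim that $\Theta(v)\wedge Kv=0$ for null $v$. For normalized pairs, this is Proposition \ref{prop:rot}. In general, the vectors $v$ and $K^{-1}\Theta(v)$ span a totally isotropic subspace, by Lemma \ref{lem:null}. If $n\le3$, such a subspace has dimension at most one, which proves the claim.

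Hence $\Theta(v)\wedge Kv=K(v,v)\Omega(v)$, for a $2$-form $\Omega(v)$ linear in $v$. Wedging with $Kv$ gives $\Omega(v)\wedge Kv=0$. By exactness of the Koszul complex, $\Omega(v)=\beta\wedge Kv$ for a covector $\beta$ independent of $v$. Contracting with $v$, we get $\Theta(v)=K(v,v)\beta-\beta(v)Kv$. In indices,
\begin{align*}
\nabla_iK_{jk}=\beta_iK_{jk}-\tfrac12(\beta_jK_{ik}+\beta_kK_{ij}).
\end{align*}
Taking the trace with $K^{-1}$ gives $\beta=d\log\delta$. The same equation then says that $\delta^{-2}K$ is parallel for the torsion-free connection
\begin{align*}
\nabla_XY-\tfrac12\big(\beta(X)Y+\beta(Y)X\big).
\end{align*}
This connection has the same geodesics as $\nabla$.
\end{proof}

\section{Constant curvature - Proof of Theorem \ref{thm:rigid}}\label{sec:hyp}

Assume that the pair is normalized or that $n\le3$. By Proposition \ref{prop:proj} and Lemma \ref{lem:transfer}, $N$ is conjugate to $\bar Nu^{-1}$, where $\bar N:=\bar I_0^\sharp\bar I_0$ is the unweighted normal operator of $\bg$. By \eqref{eq:h},
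\begin{align}
\KK(x,y)=\big(u(x)u(y)\big)^{\frac{n-1}{2}}D_\bg\,d_\bg^{1-n}. \label{eq:Kbar}
\end{align}
We show that $\bg$ has constant curvature. The argument depends on the dimension.

\subsection{Dimensions $n\ge4$}

Here the pair is normalized. By Proposition \ref{prop:rot}, $\bg$ is rotationally symmetric, hence locally conformally flat. Write $\bg=e^{2\bar\sigma}|dx|^2$ and $h=e^{2\sigma}|dx|^2$. Let $\bar\chi,\bar q$ and $\chi,q$ be the objects that Lemma \ref{lem:conf}(ii) attaches to these two metrics. Inserting that lemma and \eqref{eq:Kbar} into \eqref{eq:main} gives
\begin{align*}
\bar\chi^{\,n-2}(\bar\chi/\chi)^{\frac{1-n}{2}}\equiv\chi^{\frac{n-2}{2}}, \qquad\text{that is,}\qquad \bar\chi^{\,n-3}\chi\equiv1 \pmod{|v|^2}.
\end{align*}
Take logarithms and use \eqref{eq:logchi}. The terms of degree two give
\begin{align}
(n-3)\bar q+q=0 \qquad\text{for all $x$ and all complex $v$ with } |v|^2=0. \label{eq:q1}
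\end{align}
We may differentiate this identity in $x$. The terms of degree four then reduce to $(n-3)\bar q^2+q^2=0$ on the same set. Combining the two identities gives
\begin{align*}
(n-2)(n-3)\,\bar q^2=0.
\end{align*}
So the Euclidean Hessian of $e^{-\bar\sigma}$ is pure trace, which means that $\bg$ is Einstein. Being conformally flat, it has constant curvature.

\subsection{Dimension $n=3$}

Apply Lemma \ref{lem:conf}(i) to $\bg=u^2h$, and take the terms of degree two in \eqref{eq:main}. This shows that
\begin{align*}
\Ric_\bg-\Sch_\bg+\Sch_h-\tfrac12\Ric_h
\end{align*}
is a multiple of $h$, where $\Sch$ is the Schouten tensor. In dimension three, $\Ric_g-\Sch_g=\frac14\Sc_g\,g$ for every metric $g$. So $h$ is Einstein, and has constant curvature.

By Proposition \ref{prop:bdry}, $(\widehat M,h)$ is a round sphere and $M$ is a hemisphere. After rescaling $w$ and $\DD$, it is the hemisphere $\{X_4\ge0\}$ of the unit sphere $\Sm^3$. Then $V=1$ by \eqref{eq:main}.

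Let $f\in C_c^\infty(\Mi)$. Then $(1-\Delta_h)\NN^2f=c_3^2f$. Since $N$ is bounded on $L^\infty$, we also have $|\NN^2f|\le Ca$, which tends to $0$ at $\partial M$. By the maximum principle, $c_3^{-2}\NN^2$ is the inverse of the Dirichlet realization of $1-\Delta_h$. As $\NN\ge0$, this determines $\NN$.

The same reasoning applies to the Euclidean ball of Theorem \ref{thm:exist}. For that example, $\bg$ is the hyperbolic metric $g_H=X_4^{-2}h$. Hence $\KK$ coincides with the kernel \eqref{eq:Kbar} of $g_H$. Writing $\bg=e^{2\sigma}g_H$, we get the exact identity
\begin{align*}
e^{\sigma(x)+\sigma(y)}D_\bg\,d_\bg^{-2}=D_{g_H}d_{g_H}^{-2}.
\end{align*}
By Lemma \ref{lem:conf}(i), its terms of relative degree two give $\Ric_\bg-\Sch_\bg=\Ric_{g_H}-\Sch_{g_H}$. Thus $e^{2\sigma}\Sc_\bg=\Sc_{g_H}$. By the conformal law for scalar curvature, this says that $\psi:=e^{\sigma/2}$ is $g_H$-harmonic:
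\begin{align*}
\Delta_h\psi=X_4^{-1}\langle dX_4,d\psi\rangle_h.
\end{align*}
By Proposition \ref{prop:bdry}, $\psi=(uX_4)^{1/2}$ extends to a smooth function on $\Sm^3$, even in $X_4$. As $X_4\to0$, the right side tends to the second normal derivative of $\psi$. So $\psi|_{\partial M}$ is harmonic on $\Sm^2$, hence constant. By the maximum principle, $\psi$ is constant, and $\bg$ has constant curvature.

\subsection{Dimension $n=2$}

{\bf Rotational symmetry.} Surfaces are locally conformally flat, so \eqref{eq:q1} holds here too, and reads $q=\bar q$ on null vectors. Since $e^{-\sigma}=ue^{-\bar\sigma}$, this says that the $\bg$-Hessian of $u$ is a multiple of $\bg$.

The function $u$ tends to $\infty$ at $\partial M$, so it has a minimum point $o$. We use Tashiro's theorem \cite{Tashiro}: a complete non-compact manifold carrying a non-constant function with pure trace Hessian and with a critical point is rotationally symmetric about that point, and the function is radial. In polar coordinates at $o$, therefore,
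\begin{align*}
\bg=dt^2+f(t)^2d\theta^2, \qquad u=u(t), \qquad u'=cf, \quad c>0.
\end{align*}
There is no closed geodesic, so $f'>0$. The $h$-length of a level curve of $u$ is $2\pi f/u$. By Proposition \ref{prop:bdry}, it converges to the $h$-length of $\partial M$. Hence $s:=f(t)$ is a coordinate ranging over $[0,\infty)$, and $u\asymp s$ as $s\to\infty$.

{\bf Reduction to one dimension.} A geodesic with Clairaut constant $p$ has arclength element $s\,ds/(f'\sqrt{s^2-p^2})$. Moreover $p=s\sin\alpha$, where $\alpha$ is its angle with the radial direction. These are the Euclidean formulas, up to the factor $1/f'$. So on radial functions,
\begin{align*}
\bar Nu^{-1}=N_e\,\beta^{-1}, \qquad \beta(s):=uf',
\end{align*}
where $N_e=4\pi(-\Delta)^{-1/2}$ is the normal operator of the Euclidean plane with radius $s$.

On radial functions, $(4\pi)^{-1}s^{1/2}N_es^{-1/2}$ is an elliptic pseudodifferential operator on $(0,\infty)$. Its parametrix $\Lambda$ has positive principal symbol. Modulo smoothing operators,
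\begin{align*}
\Lambda^2=H:=-\partial_s^2+W, \qquad W:=-\frac{1}{4s^2}.
\end{align*}
The differential parametrix of $(\bar Nu^{-1})^2$ is unique. So it commutes with rotations, and acts on radial functions as an ordinary differential operator. Hence $\Lambda\beta\Lambda$ is differential modulo smoothing operators, and so is
\begin{align*}
[\Lambda,[\Lambda,\beta]]=H\beta+\beta H-2\Lambda\beta\Lambda.
\end{align*}
For $\xi>0$, the Weyl symbol of $\Lambda$ is $\xi+W/(2\xi)+O(\xi^{-3})$. With primes denoting $s$-derivatives in the next display, the Weyl symbol of the double commutator is
\begin{align*}
-\beta''+\frac{2W\beta''+W'\beta'}{2\xi^2}+O(\xi^{-4}).
\end{align*}
The coefficient of $\xi^{-2}$ must vanish. Solving this equation gives $\beta=b_0+b_1s^2$. Here $b_0=u(o)>0$, and $b_1\ge0$ because $\beta>0$.

{\bf Conclusion.} We now have $du/ds=csu/(b_0+b_1s^2)$. The condition $u\asymp s$ forces $b_1=c$. Thus $u=b_0(1+cs^2/b_0)^{1/2}$, and
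\begin{align*}
f'=\beta/u=(1+cf^2/b_0)^{1/2}.
\end{align*}
So $\bg$ has constant curvature $-c/b_0$.

\subsection{End of the proof}

In all cases, $\bg=u^2h$ is complete and has constant curvature. By Proposition \ref{prop:bdry}, its sectional curvatures tend to $-|d(1/u)|_h^2<0$ at the boundary. So $(\Mi,\bg)$ is hyperbolic space, up to scale.

Beltrami's theorem (see \cite{Mat}) states that a metric projectively equivalent to one of constant curvature has constant curvature. Hence $g$ has constant curvature. Together with Proposition \ref{prop:rot}, this proves (i).

For (ii), identify $\Mi$ with the Klein ball by means of $\bg$. Develop $(M,g)$ into its space form, and map the latter to $\Rm P^n$ by its projective model. The resulting local diffeomorphism from the Klein ball to $\Rm P^n$ sends segments to segments. It is therefore the restriction of a projective transformation. So $M$ is embedded as a projective image of the closed ball. In positive curvature, a rotation places this image in the affine chart. Thus $(M,g)$ is an ellipsoid of constant curvature. The value of $\gamma$ was found in Proposition \ref{prop:bdry}, and Theorem \ref{thm:rigid} is proved. \qed

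\section{Intertwining relations on surfaces}\label{sec:inter}

\subsection{Rigidity - Proof of Theorem \ref{thm:inter}}

Let $\lambda_\gamma$ be the $g$-arclength measure on a geodesic $\gamma$. The hypothesis reads $-P^t\lambda_\gamma=T^2\lambda_\gamma$, where $T$ acts on the variable $\gamma$. Compare the terms of order two transversally to $\gamma$. We see that the principal symbol of $P$ is $|\xi|_h^2$ for a Riemannian metric $h$, and that the vector part of $T$ moves each geodesic transversally at all of its points. Use $dV_h$ to identify densities with functions, and write $-P^t=\Delta_h+B+V$, with $B$ a vector field. Below, $\nabla$ and all identifications refer to $h$.

{\bf Progressing waves.} Let $\gamma_\sigma$ be an integral curve of the vector part of $T$. Choose an integrating factor $e(\sigma)>0$ that conjugates $T$ to $\partial_\sigma$ along this curve. Locally, the $\gamma_\sigma$ are the level sets of a function $s$. We can write $e(\sigma)\lambda_{\gamma_\sigma}=a\,\delta_0(s-\sigma)$, with $a>0$ a function on $M$. This distribution is annihilated by $\Delta_h+B+V-\partial_\sigma^2$. With $\nu:=\nabla s$, this gives
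\begin{align}
|\nu|_h=1, \qquad 2\nu(\log a)+\Delta_hs+B(\nu)=0, \qquad (\Delta_h+B+V)a=0. \label{eq:waves}
\end{align}
Let $\tau$ be the rotation of $\nu$ by a right angle. Then $a=e(s)|\tau|_g$. Up to replacing $s$ by $-s$, every $h$-unit vector occurs as such a $\nu$.

{\bf The curvature of the geodesics.} Let $C:=\nabla^g-\nabla$ and $k:=\Delta_hs$. Then $\nabla_\nu\nu=0$, $\nabla_\tau\nu=k\tau$ and $\nabla_\tau\tau=-k\nu$. The level sets of $s$ are $g$-geodesics, so $k=h(C(\tau,\tau),\nu)$. This is an odd trigonometric polynomial of degree at most three in the angle of $\nu$. It satisfies the Riccati equation
\begin{align*}
\nu(k)+k^2+\kappa_h=0,
\end{align*}
where $\kappa_h$ is the Gaussian curvature. Since $\nu(k)$ has degree at most four, the harmonics of degree six in $k^2$ vanish. So $k=\eta(\nu)$ for a $1$-form $\eta$, and
\begin{align}
(\nabla_\nu\eta)(\nu)+\eta(\nu)^2=-\kappa_h. \label{eq:ric}
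\end{align}
It follows that $C(v,v)=|v|_h^2\,\eta+\vartheta(v)v$ for a $1$-form $\vartheta$. The trace $\eta+\frac32\vartheta$ of $C$ is exact, because both connections are metric. Setting $\alpha:=\eta+\vartheta$, we obtain
\begin{align*}
\tau(\log a)=\alpha(\tau), \qquad d\alpha=\tfrac13d\eta.
\end{align*}

{\bf The form $\eta$ is closed.} Put $\zeta:=-\frac12(\eta+B)-\alpha$. The second equation of \eqref{eq:waves} gives $d\log a=\alpha+\zeta(\nu)\,ds$. This form is closed, so
\begin{align}
(\nabla_\tau\zeta)(\nu)+\zeta(\tau)\eta(\nu)=-d\alpha(\tau,\nu). \label{eq:closed}
\end{align}
The right side does not depend on $\nu$. So the symmetric part of $\nabla\zeta+\zeta\otimes\eta$ is pure trace.

Insert the expression for $d\log a$ into the third equation of \eqref{eq:waves}, and use $B=-\eta-2\alpha-2\zeta$. We find that $(\nabla_\nu\zeta)(\nu)-\zeta(\nu)^2$ does not depend on $\nu$. Subtracting the two conclusions, we see that $\zeta(\nu)(\zeta+\eta)(\nu)$ does not depend on $\nu$. Hence at each point $\zeta=0$ or $\zeta=-\eta$.

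On an open set where $\zeta=0$, \eqref{eq:closed} gives $d\alpha=0$. On an open set where $\zeta=-\eta$, it gives $d\alpha=\frac12d\eta$. Since $d\alpha=\frac13d\eta$, we get $d\eta=0$ on a dense set, and so everywhere.

{\bf Conclusion.} Write $\eta=d\log\psi$ on $\Mi$, with $\psi>0$. Then $\bg:=\psi^{-2}h$ has the same geodesics as $g$, and \eqref{eq:ric} reads $\nabla^2\psi=-\kappa_h\psi h$. The Ricci identity gives $d(\kappa_h\psi)=\kappa_h\,d\psi$, so $\kappa_h$ is constant. The curvature of $\bg$ is $-\kappa_h\psi^2-|d\psi|_h^2$, which is then constant too. By Beltrami's theorem, $g$ has constant curvature.

If $P$ is of Kimura type, the substitution $r=t^2$ extends $h$ to a smooth reflection-invariant metric on $\widehat M$. So $(M,h)$ is a round hemisphere. By its Hessian equation, $\psi$ is the restriction of a linear function. It is positive on the open hemisphere, so it is a multiple of the height. Thus $\bg$ is the hyperbolic plane up to scale, and we conclude as at the end of Section \ref{sec:hyp}. \qed

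\subsection{Disks of variable curvature - Proof of Theorem \ref{thm:var}}

The curves \eqref{eq:geod} have $g^c$-speed $1+c\rho^2$ and constant Clairaut integral $s$. They are therefore the geodesics, and they all exit. The boundary is strictly convex, because the length of the circles increases with $\rho$. Moreover
\begin{align*}
\det(\partial_sz,\partial_tz)=1+c(s^2-t^2)>0.
\end{align*}
So each geodesic carries a nowhere vanishing normal Jacobi field, and there are no conjugate points.

The measure $w\,dV_{g^c}$ is Lebesgue measure, and the fan-beam measure on $\partial_+S\Dm$ is $\mu^{-1}ds\,d\phi$. For these measures, $I_0^*$ is the adjoint of $I_0w$, the operator $Q_c$ is formally self-adjoint, and $\DD_c$ is symmetric on $C^\infty(\Dm)$.

Let $f\in C_c^\infty(\Dm^{int})$ satisfy $\partial_\omega f=i\ell f$, and put $k:=c\ell$. Then
\begin{align*}
I_0wf(s,\phi)=e^{i\ell\phi}Jf(s), \qquad Jf(s):=\int f(s+it)\,e^{ikst}\,dt.
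\end{align*}
On the $(s,t)$-plane, set
\begin{align*}
X:=\partial_s+ikt, \quad Y:=\partial_t+iks, \quad \Omega:=s\partial_t-t\partial_s, \quad \EE:=s\partial_s+t\partial_t.
\end{align*}
We have $JX=\partial_sJ$, $JY=0$ and $Js=sJ$. Since $X^2+(Y-2iks)^2=\Delta-2ik\Omega-k^2\rho^2$,
\begin{align}
J(\Delta-2ik\Omega-k^2\rho^2)=(\partial_s^2-4k^2s^2)J. \label{eq:J1}
\end{align}
Next, $\EE+1=U+Y\circ t$, where $U:=s\partial_s-ikst$ satisfies $[U,Y]=2iks$. Hence $J(\EE+1)^2=J(U^2+2ikst)$. A direct computation gives
\begin{align*}
U^2+2ikst=(sX)^2-4iks^2t\partial_s, \qquad -t\partial_s=\Omega-sY+iks^2.
\end{align*}
Therefore
\begin{align}
J(\EE+1)^2=\big((s\partial_s)^2-4k^2s^4\big)J+4iks^2J\Omega. \label{eq:J2}
\end{align}
On our function $f$ we have $\Omega=i\ell$ and
\begin{align}
\DD_c=-\Delta+(\EE+1)^2+\ell^2(2c+c^2\rho^2). \label{eq:Lmode}
\end{align}
Subtracting \eqref{eq:J1} from \eqref{eq:J2} and adding $4c\ell^2J$, we obtain
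\begin{align*}
J\DD_cf=\big(-(\mu\partial_s)^2+4c\ell^2(1-s^2)(1+cs^2)\big)Jf.
\end{align*}
Summing over $\ell$ gives $I_0w\DD_c=Q_cI_0w$ on $C_c^\infty(\Dm^{int})$. By duality, $\DD_cI_0^*\psi=I_0^*Q_c\psi$ in $\Dm^{int}$, for every $\psi$ smooth in the interior of $\partial_+S\Dm$. If $\psi$ is compactly supported there, then $I_0^*\psi\in C^\infty(\Dm)$. Dualizing once more, and using the symmetry of $\DD_c$ on $C^\infty(\Dm)$, extends the first relation to $C^\infty(\Dm)$.

On the $\ell$-th Fourier mode, \eqref{eq:Lmode} is Slepian's operator of bandwidth $|c\ell|$, up to an additive constant. Its eigenfunctions $f=R_{\ell,j}e^{i\ell\omega}$ are smooth on $\Dm$, and are complete in that mode \cite{Slepian}. By the two intertwining relations, $I_0^*I_0wf$ solves the same eigenvalue equation in $\Dm^{int}$. It lies in the same mode and is smooth at the origin. Such solutions form a one-dimensional space, so $I_0^*I_0wf$ is a multiple of $f$. \qed

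\appendix
\section{Appendix}\label{sec:app}

\subsection{The kernel of an inverse square root}

\begin{lemma}\label{lem:sqrt}
Let $\NN$ be a classical pseudodifferential operator of order $-1$ with positive principal symbol. Suppose that $(-\Delta_h+V)\NN^2-c_n^2$ is smoothing. Then, near the diagonal, the kernel of $\NN$ with respect to $dV_h$ is
\begin{align*}
2A\,d_h^{1-n}+B\log d_h+C,
\end{align*}
with $A,B,C$ smooth and $A-D_h^{1/2}$ a smooth multiple of $d_h^2$. If $n$ is even, then $B=0$. If $n=3$, then $B(x,x)$ is a non-zero constant times $\frac16\Sc_h-V$.
\end{lemma}

\begin{proof}
Extend $-\Delta_h+V$ from a small ball to a positive operator $P$ on a closed manifold. The hypothesis determines the symbol of $\NN$ recursively. So $\NN$ agrees locally, modulo smoothing operators, with the pseudodifferential operator \cite{Seeley}
\begin{align*}
c_nP^{-1/2}=c_n\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-tP}\,dt.
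\end{align*}
The heat kernel has the expansion $(4\pi t)^{-n/2}e^{-d_h^2/4t}\sum_kU_kt^k$, with $U_0=D_h^{1/2}$ and $U_1(x,x)=\frac16\Sc_h-V$; see \cite[Ch.~2]{BGV}. Modulo smooth functions, its $k$-th term contributes
\begin{align*}
c_n\pi^{-1/2}(4\pi)^{-n/2}\,\Gamma\big(\tfrac{n-1}{2}-k\big)\,(d_h/2)^{2k+1-n}\,U_k.
\end{align*}
At a pole of the Gamma function, this is replaced by a non-zero multiple of $d_h^{2k+1-n}U_k\log d_h$. For $k=0$, the contribution is $2U_0d_h^{1-n}$. Asymptotic summation completes the proof.
\end{proof}

\subsection{Distance under a conformal change}

\begin{lemma}\label{lem:conf}
Let $g_1=e^{2\sigma}g_0$, let $y=\exp_x^{g_0}v$, and let $|v|$ be the $g_0$-norm. The Taylor series of $d_{g_1}^2(x,y)$ has the form $e^{\sigma(x)+\sigma(y)}|v|^2\chi$, where $\chi$ is a formal power series in $v$ with constant term $1$. Moreover:

(i) if $n\ge3$, then $\chi=1+\frac16(\Sch_{g_1}-\Sch_{g_0})(v,v)+O(|v|^3)$;

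(ii) if $g_0$ is Euclidean and $q(x,v):=e^\sigma(v\cdot\partial_x)^2e^{-\sigma}$, then modulo $|v|^2$ we have $D_{g_1}\equiv\chi^{n-2}$ and
\begin{align}
\log\chi\equiv\frac{q}{6}+\frac{(v\cdot\partial_x)q}{12}+\frac{(v\cdot\partial_x)^2q}{40}-\frac{q^2}{180}+O(|v|^5). \label{eq:logchi}
\end{align}
\end{lemma}

\begin{proof}
Assume $\sigma(x)=0$, and set $\EE:=v\cdot\partial_v$. The eikonal equation $|\nabla S|_{g_0}^2=4e^{2\sigma}S$ has a unique formal solution $S=|v|^2+O(|v|^3)$, namely $d_{g_1}^2$. By the Gauss lemma, $S=|v|^2\Phi$ solves it provided that
\begin{align}
\Phi+\EE\Phi+\frac{|v|^2|\nabla\Phi|^2}{4\Phi}=e^{2\sigma}. \label{eq:Phi}
\end{align}
This can be solved degree by degree, with $\Phi(0)=1$. Set $\chi:=e^{-\sigma}\Phi$. Solving up to degree two gives
\begin{align*}
\chi=1+\tfrac16\big(-\nabla^2\sigma+d\sigma\otimes d\sigma-\tfrac12|d\sigma|^2g_0\big)(v,v)+O(|v|^3).
\end{align*}
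This is (i), by the conformal law for the Schouten tensor.

Now let $g_0$ be Euclidean, and work modulo $|v|^2$. By \eqref{eq:Phi}, $\Phi\equiv\int_0^1e^{2\sigma(x+tv)}dt$. So $\chi\equiv j(1)$, where
\begin{align*}
j(t):=e^{-\sigma(x+tv)}\int_0^te^{2\sigma(x+t'v)}dt'.
\end{align*}
This function solves $j''=q(x+tv,v)j$, with $j(0)=0$ and $j'(0)=1$. Expanding it in powers of $v$ gives \eqref{eq:logchi}.

Finally, the field $D_{g_1}d_{g_1}^{1-n}\nabla^{g_1}d_{g_1}$ is divergence-free for $g_1$. In Euclidean terms,
\begin{align*}
\nabla S\cdot\nabla\log\big(e^{(n-2)\sigma}D_{g_1}\big)+\Delta S-2ne^{2\sigma}=0.
\end{align*}
We have $\nabla S\equiv2\Phi v$, $\Delta S\equiv2n\Phi+4\EE\Phi$ and $e^{2\sigma}\equiv\Phi+\EE\Phi$. Hence
\begin{align*}
\EE\log\big(e^{(n-2)\sigma}D_{g_1}\big)\equiv(n-2)\,\EE\log\Phi.
\end{align*}
The operator $\EE$ multiplies each homogeneous term by its degree, so $D_{g_1}\equiv\chi^{n-2}$.
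\end{proof}

\end{document}
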